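\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\title{On the infinite valley of Sinai's walk in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

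\begin{document}
\maketitle

\noindent\textbf{Abstract:} We consider the reversible random walk on $\Z^d$ whose potential is a fractional Brownian field, for any dimension $d$ and any Hurst index $H\in(0,1)$. The case $d=1$, $H=1/2$ is Sinai's walk. We prove that, seen from the lowest site visited, the position at time $n$ converges in law without normalization, jointly with the potential and with the local time divided by $n$. The limit is the equilibrium of an infinite valley, which we construct. It is independent of the valley selected by the walk, and its tail is $r^{-H+o(1)}$. This extends the limit theorems of Golosov and of Gantert, Peres and Shi to all dimensions and to long-range correlations. We deduce limit laws for the maximum of the local time and for the environment seen from the particle.

\medskip
\noindent\textit{MSC:} 60K37, 60J55, 60G22.
\textit{Key words:} random environment, Sinai's regime, local time, infinite valley, fractional Brownian field.

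\section{Introduction}

Recurrent random walks in an i.i.d.\ environment on $\Z$, characterized by Solomon \cite{Sol}, are the standard example of localization by disorder. Sinai \cite{Sin} showed that at time $n$ the walk sits near the bottom of a valley of a random potential, at distance of order $(\log n)^2$ from the origin. Golosov \cite{Gol} then found that the distance to this bottom converges in law with no normalization at all. Andreoletti \cite{And} proved that almost all of the time is spent near the bottom. He asked for the limit laws of the mean return time to the bottom, counted within the valley, and of the maximal local time. Gantert, Peres and Shi \cite{GPS} obtained the limit of the whole local time profile, on the half-line, in terms of Golosov's \emph{infinite valley}. See \cite{AD} for the diffusion, and \cite{CLL} for the environment seen from the particle. All these limit laws rest on fluctuation theory for sums of independent variables.

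In higher dimension, Sinai's regime is obtained by prescribing a rough potential on $\Z^d$. This model was proposed by Marinari, Parisi, Ruelle and Windey \cite{MPRW}. Durrett \cite{Dur} proved recurrence and identified the scale $(\log n)^2$ for L\'evy's Brownian potential. Tanaka \cite{Tan} and Mathieu \cite{Mat} studied recurrence and metastability for the corresponding diffusion. In dimension one, localization at the macroscopic scale is known for general self-similar potentials \cite{KTT}. We know of no limit law at the scale of the lattice for these models, except in dimension one with independent increments.

In this paper we obtain such a law for fractional Brownian potentials, in every dimension and for every Hurst index. We prove that the potential seen from the lowest visited site converges to an infinite valley. The position and the normalized local time converge to the equilibrium of this valley, and we compute the tail exponent of the limit. This answers the two questions of \cite{And} for the whole family of models.

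There are two difficulties. First, the infinite valley has to be constructed without a Markov property or a correlation inequality. We show that for a field conditioned to stay above a wall, moving the wall at one scale has a polynomially small effect at other scales. Second, for $d\geq2$ the choice of the valley may depend on microscopic details of the potential all along the trajectory, and we have no description of this choice. We show that the shape of a bottom is asymptotically independent of \emph{any} function of the potential away from it.

In dimension one, the conditioning of fractional Brownian motion to stay positive is discussed in \cite{ABK}. M\"onch \cite{Mon} constructed the continuous process seen from its extremum for $H<1/2$, as a limit of hard-wall laws. A positivity property of the one-dimensional covariance under power weights appears in \cite[Lemma 2.1]{SP}, and our Lemma \ref{weight} is a multidimensional relative of it. We also use the Langevin coupling of Funaki and Spohn \cite{FS}, with weights in the spirit of Combes and Thomas \cite{CT}, and the classical path bounds of metastability \cite{HS}.

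Section \ref{s2} presents the model and Section \ref{s3} the results. Section \ref{s4} treats the walk, assuming some properties of the environment, which are established in Section \ref{s5}.

\section{Description of the model and earlier results}\label{s2}

\subsection{Definition of the walk}

Fix $d\geq1$, $H\in(0,1)$ and $\sigma>0$. Let $W$ be the continuous centered Gaussian field on $\R^d$ with covariance
\[
K(x,y)=\tfrac{\sigma^2}{2}\left(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\right).
\]
We write $Q$ for its law and $E$ for the expectation. For a function $v$, put $\theta_xv=v(x+\cdot)-v(x)$. The fields $\theta_xW$ and $s^HW(\cdot/s)$, $s>0$, also have law $Q$. The \emph{potential} $V$ is the restriction of $W$ to $\Z^d$.

Fix also $\lambda\in[0,1]$, and let $e_1,\dots,e_d$ be the canonical basis. Given $v:\Z^d\to\R$, the edge $e=\{x,x+e_i\}$ receives the conductance
\[
c_v(e)=\exp\left(-\lambda v(x)-(1-\lambda)v(x+e_i)\right).
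\]
Put $\mu_v(x)=\sum_{e\ni x}c_v(e)$. Under $P^v_x$, the chain $(X_n)$ starts at $x$, and leaves a site $y$ through $e\ni y$ with probability $c_v(e)/\mu_v(y)$. These probabilities depend only on the increments of $v$, so $v=V$ defines a stationary environment. The annealed law is $\p=\int Q(dW)P^V_0$, with expectation $\E$.

The choice $\lambda=1/2$ respects the symmetries of the lattice. If $d=1$ and $\lambda=1$, the probability $\alpha_x$ of a jump to the right satisfies $\log((1-\alpha_x)/\alpha_x)=V(x)-V(x-1)$. For $H=1/2$ this is Sinai's walk with Gaussian disorder.

When the total conductance is finite, $\nu_v=\mu_v/\sum_x\mu_v(x)$ is the invariant probability. It is sampled by picking an edge with probability proportional to $c_v$, and then one of its ends uniformly. In particular each parity class has mass $1/2$.

Below, $B(a,r)$ is a closed Euclidean ball, $|x|_1=\sum_i|x_i|$, and $\equiv$ is equality modulo $2$. The letters $c,C$ denote positive constants whose value may change.

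\subsection{The random potential and its valleys}

\begin{Def}
The \emph{depth} of $z\in\R^d$ is
\[
\dep(z)=\inf_\gamma\ \max_{\gamma}W-W(z),
\]
where $\gamma$ ranges over the continuous paths from $z$ to the set $\{W<W(z)\}$, and $\inf\varnothing=\infty$.
\end{Def}

A point of positive depth is a local minimizer. The scales attached to the time $n$ are
\[
h=\log n,\qquad N=h^{1/H}.
\]
We put $V_N(x)=N^HW(x/N)$ for $x\in\Z^d$. By scaling,
\begin{equation}\label{scaling}
\left(h^{-1}W(N\cdot),\,V\right)\ \text{ has the same law as }\ (W,V_N).
\end{equation}

\subsection{Localization in the independent one-dimensional case}

We recall, for comparison only, the results of \cite{Gol,GPS}. Consider Sinai's walk reflected at $0$, in a uniformly elliptic i.i.d.\ environment, and let $b_n$ be the bottom of its valley at time $n$. The potential seen from $b_n$ converges in law to a pair of random walks conditioned to stay positive. The position $X_n-b_n$ converges in law, with the appropriate parity convention. The local time seen from $b_n$ and divided by $n$ converges in law in $\ell^1$, to the invariant probability of the limiting potential.

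\section{Main results: convergence to the infinite valley}\label{s3}

\subsection{The infinite valley}

For finite $\Lambda\subset\Z^d$, let $Q_\Lambda$ be the law of $V$ conditioned on $V\geq0$ on $\Lambda$. The space $\R^{\Z^d}$ has the product topology.

\begin{The}\label{valley}
There is a probability $Q\up$ on $[0,\infty)^{\Z^d}$ such that $Q_{\Lambda_k}\to Q\up$ weakly whenever every site belongs to $\Lambda_k$ for $k$ large. Moreover there is $C$ such that, for all finite $\Lambda$, all $x\in\Z^d$, $r\geq1$ and $t>0$,
\begin{align}
&E_\Lambda[V(x)^2]\leq C|x|^{2H},\label{moment}\\
&Q_\Lambda\Big[\inf_{y\in\Lambda,\ |y|\geq r}V(y)<t\Big]\leq C\,t\,r^{-H}.\label{repulsion}
\end{align}
Both bounds also hold for $Q\up$, with $\Lambda=\Z^d$.
\end{The}

A field $V\up$ with law $Q\up$ is called the \emph{infinite valley}, and we set $Q_{\Z^d}=Q\up$. Let $G_\Lambda$ be the probability proportional to $c_V$ on the edges with both ends in $\Lambda$.

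\begin{Pro}\label{gibbs}
Let $\Lambda$ be $\Z^d$, or a finite set containing $0$ and a neighbor of $0$. Then $G_\Lambda$ is $Q_\Lambda$-a.s.\ well defined. With $C$ independent of $\Lambda$, we have for $r\geq2$
\[
E_\Lambda\, G_\Lambda\big[\text{edges with an end of norm}>r\big]\leq Cr^{-H}\log r .
\]
\end{Pro}

So $\nu=\nu_{V\up}$ exists. We denote by $Z$ a site whose conditional law given $V\up$ is $\nu$.

\subsection{Position and local time around $m_n$}

Let $\lo(x,n)=\sum_{t=1}^n\un_{\{X_t=x\}}$. Let $m_n$ be the a.s.\ unique minimizer of $V$ on $\{X_0,\dots,X_n\}$.

\begin{The}\label{main}
For all $d\geq1$, $H\in(0,1)$, $\sigma>0$ and $\lambda\in[0,1]$, under $\p$,
\begin{equation}\label{triple}
\Big(\theta_{m_n}V,\ \frac{\lo(m_n+\cdot\,,n)}{n},\ X_n-m_n\Big)\longrightarrow(V\up,\nu,Z)
\end{equation}
in law in $\R^{\Z^d}\times\ell^1(\Z^d)\times\Z^d$. The triple is asymptotically independent of the macroscopic landscape and of the selected valley. More precisely, for every bounded continuous $F\geq1$ on $C(\R^d)\times\R^d$, the convergence \eqref{triple} also holds under the probability with density proportional to $F(h^{-1}W(N\cdot),m_n/N)$ with respect to $\p$.
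\end{The}

\begin{The}\label{tail}
For $r$ large, $\ c\,r^{-H}(\log r)^{-2}\leq \p[|Z|>r]\leq C\,r^{-H}\log r$.
\end{The}

For Sinai's model this is the known exponent $1/2$, see \cite{Gol,ML}.

\begin{Rem}
The center $m_n$ is defined from the trajectory. The proof shows that, with probability tending to one, it belongs to a set of sites determined by the environment, whose cardinality is tight. For $d=1$ this set can be reduced to one site (Corollary \ref{cor2}). For $d\geq2$ we do not prove such a reduction, nor that $m_n/N$ converges in law. Theorem \ref{main} needs neither statement.
\end{Rem}

\subsection{Consequences for the maximum of the local time and the favorite sites}

Let $\lo^*(n)=\max_x\lo(x,n)$, and call \emph{favorite} the sites that achieve this maximum. For $q\in(0,1)$, let $Y_n(q)$ be the smallest integer $k\geq 0$ such that some cube $x+[-k,k]^d$, $x\in\Z^d$, carries a local time larger than $qn$. This is the concentration radius of \cite{And}, where $q=1/2$.

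\begin{Cor}\label{cor1}
Under $\p$, the following hold.
\begin{enumerate}
\item $\lo^*(n)/n\to\max_x\nu(x)$ and $n/\lo(m_n,n)\to1/\nu(0)$ in law.
\item The largest distance from $m_n$ to a favorite site is tight. The radius $Y_n(q)$ is tight for every $q$, and converges in law for all but countably many $q$.
\item The environment seen from the particle converges: $\theta_{X_n}V\to\theta_ZV\up$ in law.
\item $X_{4n}-X_{2n}$ converges in law.
\end{enumerate}
\end{Cor}

\begin{Cor}\label{cor2}
If $d=1$, there are sites $b_n$ depending only on $V$ and $n$ such that $\p[m_n=b_n]\to1$. Hence \eqref{triple} holds with $b_n$ in place of $m_n$, for every $H\in(0,1)$.
\end{Cor}

\section{Proof of the main results}\label{s4}

By \eqref{scaling} we may keep a single field $W$ and, for each $n$, run the walk in the potential $V_N$. We do so throughout this section. Theorems \ref{valley} and \ref{tail} and Propositions \ref{gibbs}, \ref{good} and \ref{decouple} concern the environment only. They are proved in Section \ref{s5}.

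\subsection{Good properties of the environment}

\begin{Def}
A continuous function $W$ with $W(0)=0$ is \emph{good} if:
\begin{itemize}
\item[(G1)] distinct local minimizers have distinct values, the same holds for local maximizers, and $0$ is neither;
\item[(G2)] no point has depth $1$;
\item[(G3)] for every $t$ there are arbitrarily large $R$ such that $W>t$ on the sphere $|x|=R$.
\end{itemize}
\end{Def}

\begin{Pro}\label{good}
$Q$-almost every $W$ is good.
\end{Pro}

The next property replaces the Markov property of the potential. Fix a ball $B=B(a,r)$, and let $M_N$ be the minimizer of $V_N$ on $\Z^d\cap NB$. Let $\chi$ be continuous with compact support in the interior of $B$. Let $f$ be a bounded Lipschitz function of finitely many coordinates, and let $p\in\{0,1\}$. Put
\begin{equation}\label{Xi}
\Xi_N=\chi(M_N/N)\Big(\un_{\{|M_N|_1\equiv p\}}f(\theta_{M_N}V_N)-\tfrac12E\up f\Big).
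\end{equation}

\begin{Pro}\label{decouple}
For each $N$, let $\zeta_N\in[0,1]$ be any measurable function of the increments of $W$ between points of $\{|x-a|\geq2r\}$. Then $E[\Xi_N\zeta_NF]\to0$ as $N\to\infty$, for every bounded measurable function $F$ of $W$.
\end{Pro}

We will also use the following remark. By stationarity of the increments,
\begin{equation}\label{palm}
\text{given $M_N=x$, the law of $\theta_xV_N$ is $Q_\Lambda$ with }\Lambda=(\Z^d\cap NB)-x .
\end{equation}
For $N$ large this set contains $0$ and a neighbor of $0$, whatever $x$ is.

\subsection{Basic results in a fixed environment}

Consider the walk on a connected subgraph $A$ of $\Z^d$, with conductances $c$ and reversible measure $\mu$. Let $\mathcal R(x,S)$ be the infimum of $\sum_{e\in\gamma}1/c(e)$ over the paths $\gamma$ of $A$ from $x$ to $S$. Let $T_S$ be the hitting time of $S$.

\begin{Lem}\label{basic}
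\begin{enumerate}
\item $P_x[X_t=y]\leq\mu(y)/\mu(x)$.
\item If $A\setminus S$ is finite, $E_xT_S\leq\sum_{y\notin S}\mu(y)\mathcal R(y,S)$.
\item If $A$ is finite with invariant probability $\pi$, $o\in A$ and $T=\sum_y\mu(y)\mathcal R(y,o)$, then
\[
\big|P_x[X_t=y]-2\pi(y)\un_{\{|y-x|_1\equiv t\}}\big|\leq\sqrt{\pi(y)/\pi(x)}\;e^{-t/T}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
The first item is reversibility. The mean number of visits to $y$ before $T_S$ is at most $\mu(y)$ times the effective resistance between $y$ and $S$ \cite[Chapter 2]{LP}. This resistance is at most $\mathcal R(y,S)$, which gives the second item. By Cauchy--Schwarz along paths,
\[
\Var_\pi g\leq\sum_y\pi(y)(g(y)-g(o))^2\leq T\,\langle g,(I-P)g\rangle_\pi ,
\]
so the spectral gap is at least $1/T$. The graph is bipartite, so the spectrum is symmetric. The third item follows from the eigenfunction expansion.
\end{proof}

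\subsection{The walk in a good environment}

Fix a good $W$. Choose $R$ such that $W>2$ on $|x|=R$, then $R'>R$ such that $W>2+\max_{B(0,R)}W$ on $|x|=R'$.

The points of depth at least $1/2$ form a locally finite set. Indeed their values are distinct by (G1), so $W$ oscillates by at least $1/2$ on the segment joining any two of them. By (G2) we can therefore choose $\eta\in(0,1/8)$ such that no point of $B(0,R')$ has its depth in $[1-4\eta,1+4\eta]$. We take for $R,R',\eta$ the first admissible rationals in a fixed enumeration, so that they are measurable. Define the finite set
\[
\D=\{z\in B(0,R):\dep(z)>1\}.
\]
For $z\in\D$, let $O_z\subset B(0,R')$ be the connected component of $\{W<W(z)+1+3\eta\}$ containing $z$. We need two facts.

\medskip
\noindent(a) \emph{The point $z$ is the only minimizer of $W$ on $\overline{O_z}$, and the only point of $O_z$ of depth larger than $1$.}
Since $\dep(z)>1+4\eta$, no point of $O_z$ is lower than $z$, and (G1) excludes a tie. Any other point of $O_z$ thus reaches the lower point $z$ by climbing less than $1+3\eta$. By the choice of $\eta$, its depth is smaller than $1$.

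\medskip
\noindent(b) \emph{Let $x\in B(0,R)$, or let $x\in O_z$ with $W(x)\leq W(z)+5\eta$. Then the component $O$ of $\{W<W(x)+1-3\eta\}$ containing $x$ contains a point of depth larger than $1$. In the second case this point is $z$.}
Indeed $O\subset B(0,R')$. A minimizer of $W$ on $O$ has depth at least $1-3\eta$, hence larger than $1$. In the second case $O\subset O_z$, and (a) applies.

\medskip
Let $z_n$ minimize $V_N$ on $\Z^d\cap NO_z$. By (a), $z_n/N\to z$. Let $A_n(z)$ be the connected component of $z_n$ in
\[
\{x\in\Z^d:V_N(x)\leq V_N(z_n)+(1+2\eta)h\},
\]
and let $\nu_{n,z}$ be the invariant probability of the walk on the subgraph induced by $A_n(z)$.

All the sites we consider lie in $\Gamma_n=\Z^d\cap B(0,(R'+1)N)$, which has $n^{o(1)}$ elements. Uniform continuity of $W$ has the following consequences, with uniform error terms.
\begin{itemize}
\item $V_N$ varies by $o(h)$ along an edge. So $\mu(x)$ and the conductances at $x$ equal $e^{-V_N(x)}n^{o(1)}$.
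\item A continuous path of $B(0,R')$ on which $W\leq t$ can be followed, after dilation by $N$, by a lattice path on which $V_N\leq(t+o(1))h$. After erasing loops, its length is $n^{o(1)}$.
\item For $n$ large, $A_n(z)\subset NO_z$. Hence $z_n$ is its lowest site and, by (a), it contains no $z'_n$ with $z'\in\D\setminus\{z\}$.
\end{itemize}
Let $\tau$ be the hitting time of $\{z_n:z\in\D\}$.

\begin{Pro}\label{quenched}
Under $P_0^{V_N}$, the following hold as $n\to\infty$.
\begin{enumerate}
\item With probability tending to one, $\tau\leq n^{1-\eta}$ and $m_n=X_\tau$.
\item With probability tending to one, for each $z\in\D$, if the walk visits by time $\tau$ a site $x\in A_n(z)$ with $V_N(x)\leq V_N(z_n)+\eta h$, then $X_\tau=z_n$.
\item Condition on the trajectory up to $\tau$, with $\tau\leq n^{1-\eta}$ and $X_\tau=z_n$. Uniformly in this trajectory, $\|\lo(\cdot,n)/n-\nu_{n,z}\|_1\to0$ in mean. Also, up to $o(1)$ in total variation, $X_{\lfloor n/2\rfloor}$ and $X_n$ are independent, and each has law $\nu_{n,z}$ conditioned on the appropriate parity class.
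\end{enumerate}
\end{Pro}

\begin{proof}
By Lemma \ref{basic}(1), for $x\in\Gamma_n$,
\begin{equation}\label{climb}
P_x^{V_N}\big[\exists\, t\leq n:\ X_t\in\Gamma_n,\ V_N(X_t)\geq V_N(x)+(1+\eta/2)h\big]\leq n^{-\eta/2+o(1)} .
\end{equation}
Apply this at the first visit to each $x\in\Gamma_n$. With probability tending to one, there are no times $s<t\leq n$ with $X_s,X_t\in\Gamma_n$ and $V_N(X_t)-V_N(X_s)\geq(1+\eta/2)h$. Call this event $\mathcal E_n$. On $\mathcal E_n$ the walk stays in $B(0,RN)$ up to time $n$, by the choice of $R$.

Let $S=\{z_n:z\in\D\}\cup\{|x|>RN\}$. By (b), each $y\notin S$ is joined to $S$ by a path on which $V_N\leq V_N(y)+(1-3\eta+o(1))h$. Lemma \ref{basic}(2) gives $E_0T_S\leq n^{1-3\eta+o(1)}$. Hence $\mathcal E_n\cap\{\tau\leq n^{1-\eta}\}$ has probability tending to one. In particular $\D\neq\varnothing$.

We work on this event. The sites outside $A_n(z)$ and adjacent to it are higher than $V_N(z_n)+(1+2\eta)h$. So after visiting a site $x$ as in item 2, the walk stays in $A_n(z)$ up to time $n$. This proves item 2. If $X_\tau=z_n$, it also shows that no site lower than $z_n$ is visited during $[\tau,n]$. A lower site visited before $\tau$ would lie outside $A_n(z)$, and entering $A_n(z)$ afterwards would contradict $\mathcal E_n$. This proves item 1.

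We now claim that each $x\in A_n(z)$ is joined to $z_n$, within $A_n(z)$, by a path on which $V_N\leq V_N(x)+(1-2\eta)h$. If $V_N(x)\geq V_N(z_n)+4\eta h$, any path of $A_n(z)$ will do. Otherwise (b) gives a lattice path to $z_n$ on which
\[
V_N\leq V_N(x)+(1-3\eta+o(1))h\leq V_N(z_n)+(1+\eta+o(1))h ,
\]
and such a path lies in $A_n(z)$.

Therefore Lemma \ref{basic}(3) applies to $A_n(z)$ with $T\leq n^{1-2\eta+o(1)}$. Its error term is at most $\exp(-n^{\eta/2})$ for $t\geq n^{1-\eta}$ and $n$ large. By \eqref{climb}, our walk coincides during $[\tau,n]$ with the walk on $A_n(z)$, except on an event of conditional probability $o(1)$. This gives the statement on $X_{\lfloor n/2\rfloor}$ and $X_n$.

Finally, for the walk on $A_n(z)$, put $I_t=\un_{\{X_t=y\}}-2\nu_{n,z}(y)\un_{\{|y|_1\equiv t\}}$. Then $|E[I_sI_t]|\leq2\exp(-n^{\eta/2})$ when $s\geq\tau$ and $t-s\geq n^{1-\eta}$. It follows that $E(\lo(y,n)/n-\nu_{n,z}(y))^2\leq Cn^{-\eta}$. Summing the square roots over the $n^{o(1)}$ sites of $A_n(z)$ ends the proof, since at most $\tau$ steps are spent elsewhere.
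\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $\Theta_n=\theta_{m_n}V_N$, and let $F$ be as in the theorem.

\medskip
\noindent\textit{Step 1: the shape of the selected bottom.} We prove that, for $f$ and $p$ as in \eqref{Xi},
\begin{equation}\label{step1}
\E\Big[F(W,m_n/N)\Big(\un_{\{|m_n|_1\equiv p\}}f(\Theta_n)-\tfrac12E\up f\Big)\Big]\longrightarrow0 .
\end{equation}
For $r>0$, let $\mathcal G_r$ be the event that $W$ is good, that the points of $\D$ are at mutual distance larger than $8r$, and that $W<W(z)+\eta$ on $B(z,4r)$ for all $z\in\D$. Then $Q[\mathcal G_r]\to1$ as $r\to0$.

Partition $\R^d$ into half-open cubes $\Delta_i$ of diameter $r/2$ and centers $a_i$. For a finite set of indices $I$, let $\mathcal G_{r,I}$ be the part of $\mathcal G_r$ on which the cubes meeting $\D$ are exactly those indexed by $I$. There are countably many $I$, so it is enough to prove \eqref{step1} with the expectation restricted to a fixed $\mathcal G_{r,I}$.

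Let $M^i_N$ and $\Xi_N^i$ be associated with the ball $B(a_i,r)$, and with a function $\chi$ equal to $1$ on $B(a_i,r/2)$. For $i\in I$ put
\[
\zeta^i_N=P_0^{V_N}\big[\text{the walk hits }NB(a_i,3r)\text{, and does so before any }NB(a_j,3r),\ j\in I\setminus\{i\}\big].
\]
This involves only the transition probabilities at sites outside $NB(a_i,3r)$. For $N>1/r$ it is thus a function of the increments of $W$ in $\{|x-a_i|\geq2r\}$.

Let $W\in\mathcal G_{r,I}$, and let $z^i$ be the point of $\D\cap\Delta_i$. Then $B(a_i,3r)\subset B(z^i,4r)\subset O_{z^i}$. For $n$ large we have $M_N^i=z^i_n$ and $\chi(M^i_N/N)=1$. Moreover every site of $NB(a_i,3r)$ satisfies the condition in Proposition \ref{quenched}(2). Items 1 and 2 of that proposition give
\[
P_0^{V_N}[m_n=z_n^i]-\zeta_N^i\longrightarrow0,\qquad \sum_{i\in I}P_0^{V_N}[m_n=z_n^i]\longrightarrow1 .
\]
By dominated convergence, the restricted expectation equals
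\[
\sum_{i\in I}E\big[\un_{\mathcal G_{r,I}}F(W,z^i)\,\zeta_N^i\,\Xi_N^i\big]+o(1).
\]
The factor $\un_{\mathcal G_{r,I}}F(W,z^i)$ does not depend on $n$, so each term tends to $0$ by Proposition \ref{decouple}. This proves \eqref{step1}. Under the probability tilted by $F$, it follows that $\Theta_n$ converges in law to $V\up$, and that the parity of $m_n$ is asymptotically uniform and independent of $\Theta_n$.

\medskip
\noindent\textit{Step 2: no mass is lost.} Let $\nu_v^L$ be defined like $\nu_v$, using only the edges with both ends in $B(0,L)$. It is a continuous function of finitely many coordinates of $v$, and $\nu^L_{V\up}\to\nu$ a.s.\ in $\ell^1$ as $L\to\infty$.

Work on $\mathcal G_{r,I}$, with $z=z^i$. For $n$ large, $A_n(z)$ contains $\Z^d\cap NB(a_i,r)$. By (a), $W-W(z)$ is bounded below by a positive number on $\overline{O_z}\setminus B(z,r/2)$. So the other edges of $A_n(z)$ carry a fraction $o(1)$ of its conductance. For the edges inside the ball we use \eqref{palm} and Proposition \ref{gibbs}. We obtain
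\[
\limsup_{n}E\Big[\un_{\mathcal G_{r,I}}\big\|\nu_{n,z}(z_n+\cdot)-\nu^L_{\theta_{z_n}V_N}\big\|_1\Big]\leq CL^{-H}\log L .
\]
Put $\nu_n=\nu_{n,z}(z_n+\cdot)$ on $\{X_\tau=z_n\}$. The tilted probabilities have bounded densities. Letting $n$ and then $L$ tend to infinity, we conclude that $(\Theta_n,\nu_n)$ converges in law to $(V\up,\nu)$. The parity of $n-|m_n|_1$ is asymptotically uniform and independent of this pair.

\medskip
\noindent\textit{Step 3: conclusion.} By Proposition \ref{quenched}(1) we may replace $m_n$ by $X_\tau$ everywhere. Then the tilt depends only on $W$ and on the trajectory up to $\tau$. By Proposition \ref{quenched}(3), $\|\lo(m_n+\cdot,n)/n-\nu_n\|_1\to0$ in probability. The conditional law of $X_n-m_n$ is, up to $o(1)$,
\[
2\nu_n(x)\un_{\{|x|_1\equiv n-|m_n|_1\}} .
\]
Averaging over the parity gives $\nu$ in the limit, which proves \eqref{triple}. \qed

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}

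Items 1 and 3 of Corollary \ref{cor1} follow from Theorem \ref{main} by continuous mapping. For $L$ large, the local time spent outside $B(m_n,L)$ is smaller than $\lo(m_n,n)$ with probability close to one. This locates the favorite sites. The maximal mass of a cube $x+[-k,k]^d$ is a continuous function on $\ell^1$, and for $\nu$ it tends to $1$ as $k\to\infty$. This gives the statements on $Y_n(q)$, the exceptional values of $q$ being the atoms of these maximal masses. For item 4, apply Proposition \ref{quenched}(3) and Step 2 at time $4n$. The limit is the difference of two independent samples of $\nu$ conditioned on one parity class, chosen uniformly.

Now let $d=1$ and let $W$ be good. If $\D$ lies on one side of $0$, then $X_\tau$ is determined by $W$ for $n$ large. Otherwise let $z^-<0<z^+$ be the closest points of $\D$ on each side. The probabilities of $X_\tau=z_n^-$ and of $X_\tau=z_n^+$ are in the ratio of the resistances of $[0,z_n^+]$ and $[z_n^-,0]$. This ratio is
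\[
n^{\max_{[0,z^+]}W-\max_{[z^-,0]}W+o(1)} .
\]
If the two maxima were equal, either $0$ would be a local maximizer, or two local maximizers would have the same value. Both are excluded by (G1). So we can take for $b_n$ the most likely value of $m_n$ given the potential. \qed

\section{Proof of the properties of the environment}\label{s5}

\subsection{Elementary results}

For some $c_0>0$,
\begin{equation}\label{spectral}
K(x,y)=c_0\int_{\R^d}(e^{ik\cdot x}-1)(e^{-ik\cdot y}-1)\,|k|^{-d-2H}dk .
\end{equation}
For a finitely supported real function $\rho$ on $\R^d\setminus\{0\}$, put
\[
\langle\rho,g\rangle=\sum_x\rho(x)g(x),\qquad\|\rho\|^2=\Var\langle\rho,W\rangle,\qquad\|g\|_\cH=\sup_{\|\rho\|\leq1}\langle\rho,g\rangle .
\]
By \eqref{spectral}, $\|\rho\|>0$ unless $\rho=0$. The norm $\|\cdot\|_\cH$ is the Cameron--Martin norm, with the convention $g(0)=0$. It is invariant under $g\mapsto s^Hg(\cdot/s)$.

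For $\varphi\in C_c^\infty$, Fourier inversion and Cauchy--Schwarz give $\|\varphi-\varphi(0)\|_\cH^2\leq C\int|\hat\varphi|^2|k|^{d+2H}dk$. With a dyadic partition of unity and scaling, we deduce the following bound for smooth $g$ on $\R^d\setminus\{0\}$:
\begin{equation}\label{dyadic}
\|g\|_\cH\leq C\sum_{j\in\Z}\ \max_{|\alpha|\leq d+1}\ \sup_{2^j\leq|x|\leq2^{j+1}}|x|^{|\alpha|-H}|\partial^\alpha g(x)| .
\end{equation}

Let $\xi_\varphi$ be the element of the Gaussian space of $W$ such that $E[\xi_\varphi W(x)]=\varphi(x)-\varphi(0)$. These variables are dense in that space. Indeed, by \eqref{spectral}, an element orthogonal to all of them is represented by a function $\gamma\in L^2(|k|^{-d-2H}dk)$ with $\int\gamma\hat\varphi=0$ for all $\varphi$, so that $\gamma=0$. Hence the exponentials $e^{\xi_\varphi}$ span a dense subspace of $L^2(Q)$. By the Cameron--Martin formula, uniformly bounded functions $\Phi_N$ of the increments of $W$ satisfy
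\begin{equation}\label{weak}
E\,\Phi_N(W+\varphi)\to0\ \text{ for all }\varphi\in C_c^\infty\quad\Longrightarrow\quad E[\Phi_NF]\to0\ \text{ for all }F\in L^1(Q).
\end{equation}

We also use the Brascamp--Lieb inequality \cite[Theorem 5.1]{BL}. If a probability has a log-concave density with respect to a finite-dimensional Gaussian law, then the centered absolute moments of order at least $1$ of any linear functional are at most their Gaussian values.

Finally, let $r\geq1$ be an integer and $u=re_1$. Define
\[
\xi(v)=v(u)+v(-u)-2v(0),\qquad\kappa(y)=\Cov(\xi(V),V(y)).
\]
Then $\Var\xi(V)=\sigma^2(4-4^H)r^{2H}$ and $\kappa(y)=\sigma^2(|y|^{2H}+r^{2H}-\frac12|y-u|^{2H}-\frac12|y+u|^{2H})$. We have
\begin{equation}\label{kappa}
\sigma^2(2-2^H)(|y|\wedge r)^{2H}\leq\kappa(y)\leq2\sigma^2(|y|\wedge r)^{2H}.
\end{equation}
For the lower bound, concavity bounds the average of $|y\pm u|^{2H}$ by $(|y|^2+r^2)^H$, and $s^H+t^H-(s+t)^H$ increases in both $s$ and $t$. The upper bound follows from subadditivity of $|\cdot|^{2H}$ if $H\leq1/2$, and from its convexity if $H\geq1/2$.

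\subsection{Standard results on the valleys: proof of Proposition \ref{good}}

A continuous Gaussian process on a compact metric space, whose increments between distinct points have positive variance, a.s.\ has a unique minimizer and a unique maximizer \cite[Lemma 2.6]{KP}. Applying this to all unions of two rational balls gives the first two parts of (G1). In particular the local extrema form a countable set. By Fubini's theorem and stationarity of the increments, $0$ is a.s.\ not one of them.

The set of depths is countable too. So for almost every $t>0$, there is a.s.\ no point of depth $t$. By scaling this holds for every $t$, which gives (G2).

The flow $W\mapsto e^{-Ht}W(e^t\cdot)$ preserves the Gaussian law $Q$. It is mixing, because $e^{-Ht}K(e^tx,y)\to0$ as $t\to\infty$. By the Cameron--Martin theorem, $W>1$ on the unit sphere with positive probability. By ergodicity, $W>R^H$ on $|x|=R$ for arbitrarily large $R$, which gives (G3). \qed

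\subsection{Moving the wall}

For finitely supported $\rho,\rho'$ on $\R^d\setminus\{0\}$, define
\[
\cK_\eps(\rho,\rho')=\sum_{x,y}\rho(x)\rho'(y)K(x,y)\left(|y|/|x|\right)^{\eps}.
\]

\begin{Lem}\label{weight}
There is $\eps_0\in(0,\frac12\min(H,1-H)]$ such that, for $|\eps|\leq\eps_0$ and all $\rho,\rho'$,
\[
|\cK_\eps(\rho,\rho')-\cK_0(\rho,\rho')|\leq\tfrac12\|\rho\|\,\|\rho'\| .
\]
\end{Lem}

\begin{proof}
We diagonalize $K$ under rotations and dilations. Let $(S_q)$ be a real orthonormal basis of spherical harmonics, and let $\ell=\ell(q)$ be the degree of $S_q$. For $d=1$ there are two of them, of degrees $0$ and $1$. Put
\[
j_\ell(t)=t^{1-d/2}J_{\ell+d/2-1}(t)-\un_{\{\ell=0\}}\frac{2^{1-d/2}}{\Gamma(d/2)} .
\]
By \cite[Chapter IV]{SW}, for a unit vector $\omega$,
\[
\int_{S^{d-1}}(e^{it\omega\cdot\omega'}-1)S_q(\omega')\,d\omega'=(2\pi)^{d/2}i^\ell j_\ell(t)S_q(\omega).
\]
Polar coordinates in \eqref{spectral} and Parseval's identity on the sphere give the absolutely convergent expansion
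\begin{equation}\label{harm}
K(x,y)=c\sum_qS_q\Big(\frac x{|x|}\Big)S_q\Big(\frac y{|y|}\Big)\int_0^\infty j_\ell(t|x|)\,j_\ell(t|y|)\,t^{-2H-1}dt .
\end{equation}
The function $j_\ell$ is bounded, and is $O(t)$ at $0$. For $0<\operatorname{Re}w<1$, Weber's integral \cite[\S13.24]{Wat} gives
\[
\mathcal M_\ell(w):=\int_0^\infty j_\ell(t)\,t^{-w-1}dt=2^{-w-d/2}\,\frac{\Gamma((\ell-w)/2)}{\Gamma((\ell+d+w)/2)} .
\]
For $\ell=0$, the constant subtracted in $j_0$ realizes the analytic continuation across $w=0$.

Let $\delta=\frac12\min(H,1-H)$. For $|\operatorname{Re}z|\leq\delta$ and $t\in\R$, put
\[
\mathfrak m_\ell(z)=\mathcal M_\ell(H+z)\mathcal M_\ell(H-z),\qquad a_q(t)=\sum_x\rho(x)|x|^{H+it}S_q(x/|x|),
\]
and define $a'_q$ from $\rho'$ in the same way. For $|\eps|\leq\delta$, Plancherel's formula for the Mellin transform turns \eqref{harm} into
\begin{equation}\label{diag}
\cK_\eps(\rho,\rho')=c\sum_q\int_\R a_q(t)\,\overline{a_q'(t)}\ \mathfrak m_\ell(\eps+it)\,dt ,
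\end{equation}
with $c$ independent of $\eps$. Note that $\mathfrak m_\ell(it)=|\mathcal M_\ell(H+it)|^2>0$.

Put $s=H+d/2$ and $w_\pm=(\ell-H\pm z)/2$. Then $\mathfrak m_\ell(z)$ is a constant multiple of
\[
\frac{\Gamma(w_+)\Gamma(w_-)}{\Gamma(w_++s)\Gamma(w_-+s)} .
\]
Hence $\mathfrak m_\ell'/\mathfrak m_\ell=\frac12(D(w_-)-D(w_+))$, where
\[
D(w)=\frac{\Gamma'}{\Gamma}(w+s)-\frac{\Gamma'}{\Gamma}(w)=\sum_{j\geq0}\frac{s}{(w+j)(w+s+j)} .
\]
In the strip we have $\operatorname{Re}w_\pm\geq-1/2$, $|\operatorname{Re}w_\pm|\geq\delta/2$ and $\operatorname{Re}(w_\pm+s)\geq1/2$. So $|\mathfrak m_\ell'/\mathfrak m_\ell|\leq C$, uniformly in $\ell$ and $z$. It follows that
\[
|\mathfrak m_\ell(\eps+it)-\mathfrak m_\ell(it)|\leq(e^{C|\eps|}-1)\,\mathfrak m_\ell(it).
\]
We conclude by \eqref{diag} and Cauchy--Schwarz.
\end{proof}

Let $Q_\Lambda^g$ be the law of $V+g$ conditioned on $V+g\geq0$ on $\Lambda$. Thus the wall for $V$ is moved from $0$ to $-g$.

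\begin{Lem}\label{slide}
Let $\Lambda,\Lambda'\subset\Z^d$ be finite and let $\eps=\pm\eps_0$. The marginals of $Q^g_\Lambda$ and $Q_\Lambda^{g'}$ on $\Lambda'$ admit a coupling $(U,U')$ such that, for all $y\in\Lambda'$,
\[
\big(E(U(y)-U'(y))^2\big)^{1/2}\leq4\sigma|y|^{H+\eps}\,\big\|\,|\cdot|^{-\eps}(g-g')\big\|_\cH .
\]
\end{Lem}

\begin{proof}
We work on $S=(\Lambda\cup\Lambda')\setminus\{0\}$, where the matrix $K$ is invertible. For $b>0$ consider the equation in $\R^S$
\[
dU_t=-K^{-1}(U_t-g)\,dt+b\,\un_\Lambda U_t^-\,dt+\sqrt2\,d\mathsf B_t ,
\]
where $U^-=\max(-U,0)$ coordinatewise and $\mathsf B$ is a two-sided Brownian motion. Let $U'$ solve the equation with $g'$ and the same $\mathsf B$. Each drift is Lipschitz and is minus the gradient of a strongly convex function. So the solutions started at time $-T$ converge as $T\to\infty$ to a jointly stationary pair, with moments of all orders. The law of $U_0$ is that of $V+g$, tilted by $\exp(-\frac b2\sum_{x\in\Lambda}U^-(x)^2)$.

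Put $\gamma=g-g'$, $\delta_t=U_t-U'_t$ and $\rho_t=K^{-1}(\delta_t-\gamma)$. The noise cancels in $\delta_t$, and $v\mapsto v^-$ is nonincreasing. So for each site $x$,
\[
\tfrac12\tfrac{d}{dt}\delta_t(x)^2\leq-\delta_t(x)\rho_t(x).
\]
Multiply by $|x|^{-2\eps}$, sum over $x$ and take expectations. By stationarity the left side vanishes. Put $\tilde\rho=|\cdot|^{-\eps}\rho_0$ and $A=\|\,|\cdot|^{-\eps}\gamma\|_\cH$. Since $\delta_0=K\rho_0+\gamma$, we get
\[
E\,\cK_\eps(\tilde\rho,\tilde\rho)\leq-E\langle\tilde\rho,|\cdot|^{-\eps}\gamma\rangle\leq A\,E\|\tilde\rho\| .
\]
By Lemma \ref{weight} the left side is at least $\frac12E\|\tilde\rho\|^2$. Therefore $(E\|\tilde\rho\|^2)^{1/2}\leq2A$.

Now $\delta_0(y)=\gamma(y)+|y|^\eps\cK_\eps(\un_{\{y\}},\tilde\rho)$ and $\|\un_{\{y\}}\|=\sigma|y|^H$. Using Lemma \ref{weight} again,
\[
|\delta_0(y)|\leq\sigma|y|^{H+\eps}\big(A+\tfrac32\|\tilde\rho\|\big).
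\]
This gives the bound for every $b$. As $b\to\infty$ the marginals converge to the conditioned laws. Any limit point of the couplings satisfies the bound, by Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{valley} and Proposition \ref{gibbs}}

From now on $\eps=\eps_0$. Let $\beta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\medskip
\noindent\textit{Proof of \eqref{moment}.} Let $r=|x|\geq1$. We lower the wall at all scales by
\[
g(y)=A|y|^H\big((|y|/r)^{\eps/2}+(r/|y|)^{\eps/2}\big).
\]
The variable $\sup_{1\leq|y|\leq2}|W(y)|$ is integrable. Scaling and Markov's inequality on the annuli $2^jr\leq|y|\leq2^{j+1}r$ give
\[
Q[\inf(W+g)<0]\leq CA^{-1}\sum_{j\in\Z}2^{-|j|\eps/2}\leq1/2
\]
for a suitable constant $A$. So the second moment of the coordinate $x$ under $Q_\Lambda^g$ is at most $2E(V(x)+g(x))^2\leq Cr^{2H}$.

Write $g=g_1+g_2$ with $g_1=\beta(|\cdot|/r)g$. By \eqref{dyadic},
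\[
\|\,|\cdot|^{-\eps}g_1\|_\cH\leq Cr^{-\eps},\qquad\|\,|\cdot|^{\eps}g_2\|_\cH\leq Cr^{\eps}.
\]
Apply Lemma \ref{slide} to the pair $(0,g_1)$ with exponent $\eps$, then to $(g_1,g)$ with exponent $-\eps$. Each step changes the $L^2$ norm of the coordinate $x$ by at most $Cr^H$. This proves \eqref{moment}.

\medskip
\noindent\textit{Proof of \eqref{repulsion}.} We may assume that $r$ is an integer and that $\Lambda\setminus\{0\}\neq\varnothing$. Let $s^2=\Var\xi(V)$, $\zeta=\xi(V)/s$ and $\phi=\kappa/s$. Then $V=\zeta\phi+V^\perp$, where under $Q$ the variable $\zeta$ is standard Gaussian and independent of $V^\perp$. By \eqref{kappa}, $\phi>0$ outside the origin, and $\phi(y)\geq cr^H$ for $|y|\geq r$.

Given $V^\perp$, the constraint reads $\zeta\geq b$, with $b=\max_{\Lambda\setminus\{0\}}(-V^\perp/\phi)$. On $\Lambda$ we have $V\geq(\zeta-b)\phi$. So the event in \eqref{repulsion} forces $b\leq\zeta\leq b+t/(cr^H)$. A standard Gaussian variable conditioned on $[b,\infty)$ has density at most $C(1+b^+)$, and $b^+\leq|\zeta|$ under $Q_\Lambda$. The probability is therefore at most $Ctr^{-H}(1+E_\Lambda|\zeta|)$. Finally $E_\Lambda|\zeta|\leq C$ by \eqref{moment}.

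\medskip
\noindent\textit{Convergence.} Let $L\geq2$ and $\Lambda_L=\Z^d\cap B(0,2L)$. We first show that
\begin{equation}\label{crude}
Q[V\geq0\text{ on }\Lambda_L]\geq\exp(-C\log^3L).
\end{equation}
Put $g_0(y)=A\sqrt{\log L}\,|y|^H\beta(2|y|)(1-\beta(|y|/2L))$. For a large constant $A$, a union bound gives $Q[V+g_0\geq0\text{ on }\Lambda_L]\geq1/2$. By the Cameron--Martin formula and Cauchy--Schwarz, this probability is at most $Q[V\geq0\text{ on }\Lambda_L]^{1/2}\exp(\|g_0\|_\cH^2/2)$. By \eqref{dyadic}, $\|g_0\|_\cH\leq C(\log L)^{3/2}$, and \eqref{crude} follows.

Now put $g(y)=|y|^{H+\eps/2}\beta(|y|/L)$. By \eqref{dyadic}, $\|\,|\cdot|^{-\eps}g\|_\cH\leq CL^{-\eps/2}$. Let $\Lambda\supset\Lambda_L$ be finite, and let $f$ be a bounded Lipschitz function of finitely many coordinates. Lemma \ref{slide} gives $|E_\Lambda f-E_\Lambda^gf|\leq C_fL^{-\eps/2}$.

The law $Q^g_\Lambda$ is obtained from $Q^g_{\Lambda_L}$ by a further conditioning. Since $g\geq0$, the excluded event has probability at most
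\[
\frac{Q[V(y)<-|y|^{H+\eps/2}\text{ for some }|y|>2L]}{Q[V\geq0\text{ on }\Lambda_L]}\leq C\exp(-cL^\eps+C\log^3L).
\]
Hence $|E_\Lambda f-E^g_{\Lambda_L}f|\leq C_fL^{-\eps/2}$ for all finite $\Lambda\supset\Lambda_L$. The numbers $E_\Lambda f$ thus have a limit as $\Lambda$ exhausts $\Z^d$. The family $(Q_\Lambda)$ is tight by \eqref{moment}, so $Q\up$ exists, and
\begin{equation}\label{rate}
|E_\Lambda f-E\up f|\leq C_fL^{-\eps/2}\qquad\text{whenever }\Lambda\supset\Lambda_L .
\end{equation}
The bound \eqref{moment} passes to the limit by Fatou's lemma. So does \eqref{repulsion}, by the portmanteau theorem applied to finite annuli. \qed

\medskip
\noindent\textit{Proof of Proposition \ref{gibbs}.} We may assume $r\geq3$. Sum \eqref{repulsion} over dyadic annuli. Outside an event of probability at most $Cr^{-H}\log r$, we get $V(y)\geq(d+1)\log|y|$ for all $y\in\Lambda$ with $|y|\geq r-1$. In that case the edges of $\Lambda$ with an end of norm larger than $r$ have total conductance at most $C/r$. Letting $r\to\infty$ shows that $G_\Lambda$ is a.s.\ well defined.

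An edge $\{0,y\}$ of $\Lambda$ has conductance at least $e^{-V(y)}$. By \eqref{moment} and the Brascamp--Lieb inequality, $E_\Lambda e^{V(y)}\leq C$ for finite $\Lambda$, and by Fatou's lemma also for $\Lambda=\Z^d$. The expectation in the proposition is therefore at most $Cr^{-H}\log r+C/r$. \qed

\subsection{Proof of Proposition \ref{decouple}}

\noindent\textit{Step 1: the case $\zeta_N=1$.} Write $\Xi_N=\Xi_N'+\frac12(-1)^p(E\up f)\,\Xi_N''$, where
\[
\Xi_N'=\chi(M_N/N)\un_{\{|M_N|_1\equiv p\}}\big(f(\theta_{M_N}V_N)-E\up f\big),\qquad\Xi_N''=\chi(M_N/N)(-1)^{|M_N|_1}.
\]

Replace $W$ by $W+\varphi$ with $\varphi\in C_c^\infty$, and condition on $M_N=x$ with $\chi(x/N)\neq0$. The potential seen from $x$ then has law $Q_\Lambda^g$, where
\[
\Lambda=(\Z^d\cap NB)-x,\qquad g=N^H(\theta_{x/N}\varphi)(\cdot/N).
\]
The set $\Lambda$ contains all sites within distance $cN$ of the origin. By scaling and \eqref{dyadic}, uniformly in $x$,
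\[
\|\,|\cdot|^{-\eps}g\|_\cH=N^{-\eps}\|\,|\cdot|^{-\eps}\theta_{x/N}\varphi\|_\cH\leq C_\varphi N^{-\eps}\sum_{j\in\Z}2^{-j(H+\eps)}(2^j\wedge1).
\]
The sum is finite because $H+\eps<1$. Lemma \ref{slide} and \eqref{rate} give $E^g_\Lambda f\to E\up f$ uniformly in $x$. Hence $E\,\Xi_N'(W+\varphi)\to0$. By \eqref{weak}, $E[\Xi_N'F]\to0$ for all $F\in L^1(Q)$.

For $\Xi''_N$, let $\widetilde W=\theta_{e_1/N}W$, which has law $Q$, and let $\widetilde M_N$ be the corresponding minimizer. Then $\widetilde M_N+e_1$ minimizes $V_N$ on $(\Z^d\cap NB)+e_1$. Both $M_N/N$ and $\widetilde M_N/N$ converge a.s.\ to the unique minimizer of $W$ on $B$. If this point is interior, then $\widetilde M_N+e_1=M_N$ for $N$ large. If it is on the boundary, both cutoffs vanish for $N$ large. In both cases $\Xi_N''(\widetilde W)+\Xi''_N(W)\to0$. For $F$ bounded and continuous for locally uniform convergence, we deduce
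\[
E[\Xi_N''F]=E[\Xi''_N(\widetilde W)F(\widetilde W)]=-E[\Xi_N''F]+o(1).
\]
Such functions are dense in $L^1(Q)$. Altogether, $E[\Xi_NF]\to0$ for all $F\in L^1(Q)$.

\medskip
\noindent\textit{Step 2: a finite range decomposition.} Let $\psi\in C_c^\infty$ be radial, supported in $B(0,1/2)$, with $\int\psi\neq0$. For a suitable $c_1$,
\[
c_0|k|^{-d-2H}=c_1\int_0^\infty t^{2H+d-1}|\hat\psi(tk)|^2dt=s_1(k)+s_2(k),
\]
where $s_1$ and $s_2$ are the contributions of $t<r$ and of $t>r$. So $W$ has the same increments in law as $W_1+W_2$, where the fields $W_1$ and $W_2$ are independent and have the following properties.
\begin{itemize}
\item $W_1$ is continuous and stationary, with spectral density $s_1$. Its covariance is a multiple of $\int_0^rt^{2H-1}(\psi*\psi)(x/t)\,dt$, which vanishes for $|x|\geq r$. Since $s_1(k)\geq c(1+|k|)^{-d-2H}$, its Cameron--Martin space contains $C_c^\infty$.
\item $W_2$ has stationary increments, with spectral density $s_2$. It is a.s.\ smooth, since $s_2$ decays faster than any power at infinity.
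\end{itemize}

For $g\in C^\infty(\R^d)$, let $\pi_g$ be the law of the increments of $W_1+g$ in $B$. On $B$ the function $g$ agrees with an element of $C_c^\infty$, so all the $\pi_g$ are equivalent. The law of the increments of $W$ in $B$ is a mixture of them. Hence each $\pi_g$ has a density $D_g$ with respect to it. For $N$ large, $\Xi_N$ depends only on these increments. Step 1 then gives
\[
E\,\Xi_N(W_1+g)=E[\Xi_ND_g]\longrightarrow0\qquad\text{for every }g\in C^\infty(\R^d).
\]

Let $\varphi\in C_c^\infty$. Given $W_2$, the variables $\Xi_N(W_1+W_2+\varphi)$ and $\zeta_N(W_1+W_2+\varphi)$ are independent, because they depend on $W_1$ in two regions at distance $r$. By dominated convergence,
\[
\big|E\,(\Xi_N\zeta_N)(W+\varphi)\big|\leq E\,\big|E[\Xi_N(W_1+W_2+\varphi)\mid W_2]\big|\longrightarrow0 .
\]
We conclude by \eqref{weak}. \qed

\subsection{Proof of Theorem \ref{tail}}

The upper bound is contained in Proposition \ref{gibbs}. For the lower bound, we relate the curvature of the valley at scale $r$ to the distance between two equilibrium samples. Fix an integer $r$, and recall $u$, $\xi$ and $\kappa$ from \eqref{kappa}.

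Let $B=B(0,1)$, and let $G$ be the probability proportional to $c=c_{V_N}$ on the edges of $\Z^d\cap NB$. For $e=\{x,x+e_i\}$, write $x_e=x$ and $\xi_e=\xi(\theta_{x}V_N)$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
E[G(e)\xi_e]=\sum_{e'}E[G(e)G(e')]\,\Cov\big(\xi_e,\log c(e)-\log c(e')\big).
\end{equation}
For $e'=\{x',x'+e_j\}$ the covariance equals $\lambda\kappa(x'-x)+(1-\lambda)(\kappa(x'+e_j-x)-\kappa(e_i))$. By \eqref{kappa}, it lies between $-C$ and $C((|x'-x|+1)\wedge r)^{2H}$.

The function $G(e)$ is log-concave in the potential. Under the probability with density proportional to $G(e)$, the variable $\xi_e$ has mean at least $-C$ by \eqref{ibp}. Its variance is at most $Cr^{2H}$ by the Brascamp--Lieb inequality. Thus
\begin{align}
E[G(e)(\xi_e^-)^2]&\leq Cr^{2H}E[G(e)],\label{neg}\\
E[G(e)(\xi_e\wedge r^H)]&\leq C\sum_{e'}E[G(e)G(e')]\big((|x_{e'}-x_e|+1)\wedge r\big)^{2H}.\label{pos}
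\end{align}

With positive probability $W>1$ on the unit sphere, and then its minimizer $z$ on $B$ is interior. So we can choose a cutoff $\chi\geq0$ as in \eqref{Xi} with $E\chi(z)>0$. Multiply \eqref{neg} and \eqref{pos} by $\chi(x_e/N)$, sum over $e$, and let $N\to\infty$.

By \eqref{palm} and Proposition \ref{gibbs}, $G$ is tight around $M_N$. By \eqref{rate}, the potential seen from $M_N$ converges to $V\up$, uniformly when $M_N/N$ stays in the support of $\chi$. By \eqref{neg}, $\xi_e\wedge r^H$ is uniformly integrable. Let $\mathsf e,\mathsf e'$ be conditionally independent edges with law $G_{\Z^d}$ in the potential $V\up$, and put $\xi\up=\xi(\theta_{x_{\mathsf e}}V\up)$. We may take for $Z$ a uniform end of $\mathsf e$. After dividing by $E\chi(z)$, we obtain $\E[((\xi\up)^-)^2]\leq Cr^{2H}$ and
\begin{equation}\label{sumrule}
\E[\xi\up\wedge r^H]\leq C\,\E\big[((|x_{\mathsf e'}-x_{\mathsf e}|+1)\wedge r)^{2H}\big]\leq C\,\E\big[((|Z|+2)\wedge r)^{2H}\big].
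\end{equation}

We now let $r\to\infty$. Fix $\delta\in(0,1)$. By \eqref{repulsion}, with probability at least $1-C\delta-o(1)$,
\[
|x_{\mathsf e}|\leq r/2,\qquad V\up(x_{\mathsf e})\leq\delta r^H/2,\qquad\inf_{|y|\geq r/2}V\up(y)\geq\delta r^H .
\]
On this event $\xi\up\geq\delta r^H$. Since $\delta$ is arbitrary, $\p[\xi\up<0]\to0$, and Cauchy--Schwarz gives $\E(\xi\up)^-=o(r^H)$. Taking one small value of $\delta$, we see that the left side of \eqref{sumrule} is at least $cr^H$ for $r$ large.

By the upper bound on the tail of $Z$, for $s\geq2$ the right side of \eqref{sumrule} is at most
\[
Cs^H\log s+Cr^{2H}\,\p[|Z|>s].
\]
Take $r=\lceil s(\log s)^{2/H}\rceil$. The first term is then $o(r^H)$. Hence $\p[|Z|>s]\geq cr^{-H}\geq cs^{-H}(\log s)^{-2}$ for $s$ large. \qed

\end{document}
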